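\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Semi-discrete operator modules]{Injectivity, integrability, and semi-discreteness of operator modules over quantum groups}
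\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all semi-discrete operator modules over the convolution algebra of an arbitrary locally compact quantum group $\G$. A dual module is semi-discrete if and only if it is injective and the morphisms from its predual into $L^1(\G)_+$ separate points. This passes from the module $L^\infty(\G)$, treated by Crann, to all dual modules, and it is an equivariant form of a theorem of Effros, Ozawa and Ruan. We also describe all injective dual modules, and give applications to crossed products and to the local lifting property. Examples show that the separation condition cannot be omitted, that $2$-injectivity does not suffice, and that the result fails for semigroup algebras.
\end{abstract}

\maketitle

\section{Introduction}

By Connes' theorem \cite{Co}, a von Neumann algebra is injective precisely when its identity map is a point-weak* limit of normal complete contractions factoring through matrix algebras. Effros, Ozawa and Ruan \cite{EOR} extended this to dual operator spaces. Crann \cite{C2} introduced the corresponding approximation property, \emph{semi-discreteness}, for dual operator modules over a completely contractive Banach algebra $A$, with the modules $M_n(A_+^*)$ in place of the matrix algebras. His main theorem \cite[Theorem 1.1]{C2} shows, among other things, that for a locally compact quantum group $\G$ the $L^1(\G)$-module $L^\infty(\G)$ is semi-discrete exactly when $\G$ is co-amenable. He also treated crossed products of injective von Neumann algebras by locally compact groups.

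These results concern particular modules. Our aim is to decide semi-discreteness for every dual $L^1(\G)$-module. Injectivity is necessary but not sufficient: the trivial module $\C$ over $A=\ell^1(\Z)$ is injective, yet it receives no non-zero normal morphism from $A_+^*$. We show that a shortage of such morphisms is the only obstruction. Call a dual module $X$ \emph{integrable} if the ranges of the normal morphisms $A_+^*\to X$ span a weak* dense subspace. Equivalently, $X_*$ is \emph{torsionless}: the morphisms $X_*\to A_+$ separate points.

\begin{thm}\label{t:main}
Let $\G$ be a locally compact quantum group and $X$ a dual operator $L^1(\G)$-module. The following are equivalent:
\begin{enumerate}
\item $X$ is semi-discrete;
\item $X$ is injective and integrable;
\item $X\cong pRq\oplus_\infty\CB(L^1(\G)_+,Z)$, where $Z$ is an injective dual operator space, $R$ is an injective von Neumann algebra with an amenable and integrable action of $\G$, and $p,q\in R$ are invariant projections;
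\item $X_*$ is torsionless and has the $1$-local lifting property.
\end{enumerate}
\end{thm}

The isomorphism in (3) is a normal completely isometric module isomorphism. Nothing is assumed about $\G$, and $X$ need be neither an algebra nor faithful. Note that integrability is a qualitative condition with no control on norms, whereas (1) provides completely contractive approximations.

For compact $\G$, it follows that injectivity and semi-discreteness agree for all dual modules. For general $\G$, a von Neumann algebra with an action is semi-discrete exactly when it is injective and the action is amenable and integrable. This extends \cite[Theorem 6.2]{C2} to crossed products by all quantum groups. The module $L^\infty(\G)$ is always integrable, so in this one case the theorem adds injectivity to the list in \cite[Theorem 1.1]{C2}. By \cite[Remark 5.9]{C2}, that case amounts to the duality between amenability and co-amenability, proved for discrete quantum groups by Tomatsu \cite{To}.

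One may ask for an isomorphic version of Theorem \ref{t:main}, or for a version covering all Hopf--von Neumann algebras. We disprove both. There is a $2$-injective integrable $\ell^1(\Z)$-module that is not semi-discrete with any constant, and there is an injective integrable module over a commutative semigroup algebra that is not semi-discrete.

The proof has two parts. The first is an approximation theorem for equivariant conditional expectations. Its antecedents are the work of Pisier \cite{Pi}, Haagerup, and Bannon, Marrakchi and Ozawa \cite[Appendix A]{BMO} in the absence of an action, and that of De Commer and De Ro \cite{DD} for compact and discrete quantum groups. We use row and column decompositions as in \cite{Pi}, the generalized expectations of Accardi and Cecchini \cite{AC}, and an asymptotic form of Petz's sufficiency argument \cite{Pe}. The second part is a structure theorem for injective dual modules. It is modelled on \cite{EOR} and on the work of Salmi and Skalski on ternary rings of operators \cite{SS1,SS2}. Other recent results on injective $L^1(\G)$-modules are in \cite{DR} and \cite{CDK}.

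Section \ref{s:prelim} fixes notation. Sections \ref{s:approx} and \ref{s:structure} contain the two parts just described, and Section \ref{s:sd} combines them. Section \ref{s:llp} treats the local lifting property, where we also correct a statement of \cite{C2}. The counterexamples are in Section \ref{s:ex}, and we close with what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Operator Modules}
We use the terminology of \cite{C2}. Let $A$ be a completely contractive Banach algebra and $A_+=A\oplus_1\C$ its unitization. Morphisms are completely bounded module maps, and \emph{normal} means weak* continuous. Dual modules will be right modules, so their preduals are left modules. The opposite convention is covered by passing to $\G^{\mathrm{op}}$.

A module $X$ is \emph{$\lambda$-injective} if every morphism $\varphi$ from a submodule of a module $Y$ into $X$ extends to $Y$ with norm at most $\lambda\norm{\varphi}_{cb}$. \emph{Injective} means $1$-injective, and a left module is \emph{flat} if its dual is injective. The modules $\CB(A_+,\B(K))$ are injective, and every operator module $X\subseteq\B(K)$ embeds into $\CB(A_+,\B(K))$ by $x\mapsto(a\mapsto x\cdot a)$. A morphism $\varphi:Y\to\CB(A_+,Z)$ is determined by the linear map $y\mapsto\varphi(y)(1)$.

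\begin{defn}
A dual module $X$ is \emph{$\lambda$-semi-discrete} if $\id_X$ lies in the point-weak* closure of the composites $sr$, where $r:X\to M_n(A_+^*)$ and $s:M_n(A_+^*)\to X$ are normal morphisms with $\norm{r}_{cb}\norm{s}_{cb}\le\lambda$. It is \emph{semi-discrete} if this holds with $\lambda=1$.
\end{defn}

We call $Y$ a \emph{(normal) retract} of $X$ if $\id_Y$ factors through $X$ by (normal) completely contractive morphisms. Injectivity passes to retracts and $\ell^\infty$-sums. Semi-discreteness passes to normal retracts and finite $\ell^\infty$-sums, and integrability passes to normal retracts. Semi-discrete modules are injective \cite[Proposition 5.4]{C2}. They are also integrable, since the range of $s$ is spanned by the ranges of $n^2$ normal morphisms $A_+^*\to X$.

\subsection{Ternary Rings of Operators}\label{ss:tro}
We need the following facts about ternary rings of operators (TROs); see \cite[\S\S4.4, 8.3, 8.5]{BLM} and \cite{EOR,SS2}.
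\begin{itemize}
\item The range of a completely contractive projection $E$ on a $C^*$-algebra is completely isometrically a TRO with triple product $E(xy^*z)$ (Youngson). Surjective complete isometries between TROs are ternary morphisms, and injective ternary morphisms are completely isometric.
\item A TRO $Y$ that is a dual space has a unique predual and is a $W^*$-TRO (Zettl). Thus $Y=pRq$, where $R$ is the linking von Neumann algebra, generated by $Y$, and $p+q=1$. Weak* closed ternary ideals of $Y$ have the form $zY$ with $z$ a central projection of $R$. Normal ternary morphisms extend to normal corner-preserving $*$-homomorphisms of the linking algebras.
\item If $Z$ is an injective dual operator space, then $\id_Z$ is a point-weak* limit of composites of normal complete contractions $Z\to M_n\to Z$ \cite{Co,EOR}.
\end{itemize}
The projections $p$ and $q$ have central support $1$ in $R$. So there are families $(u_j)$ and $(v_k)$ in $Y$ with $\sum u_ju_j^*=p$ and $\sum v_k^*v_k=q$. Let $\bu$ be the row with entries $q$ and the $u_j$, and let $\bv$ be the column with entries $p$ and the $v_k$. Then
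\begin{equation}\label{e:uv}
\bu\bu^*=\bv^*\bv=1,\qquad\text{and $\bv r\bu$ has entries in $Y$ for all $r\in R$.}
\end{equation}

\subsection{Quantum Groups and Their Actions}\label{ss:qg}
Let $\G$ be a locally compact quantum group \cite{KV}. Unless stated otherwise, $M=L^\infty(\G)$, $A=L^1(\G)$ and $H=L^2(\G)$. We write $\Gamma$ for the co-product, $\psi$ for the right Haar weight, $\delta$ for the modular element, and $\widehat J$ for the modular conjugation of the dual left Haar weight. The fundamental unitary $W\in M\oten\widehat M$ satisfies $\Gamma(m)=W^*(1\ten m)W$, and its slices $(f\ten\id)(W)$, $f\in A$, are weak* dense in $\widehat M$. If $\Gamma(m)=1\ten m$, then $m$ is a scalar.

The structure of a dual module $X$ is encoded by the normal complete contraction
\[\al:X\to\CB(A,X),\qquad\al(x)(f)=x\cdot f.\]
If $X$ is a $W^*$-TRO, then $\CB(A,X)=M\oten X$ and $(\Gamma\ten\id)\al=(\id\ten\al)\al$. For a completely bounded map $\varphi$, normal or not, $\id\ten\varphi$ denotes composition with $\varphi$ on $\CB(A,\cdot)$. Thus $\varphi$ is a morphism exactly when it is \emph{equivariant}, that is, $\al\varphi=(\id\ten\varphi)\al$.

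If $X=R$ is a von Neumann algebra and $\al$ is an injective unital $*$-homomorphism, then $\al$ is an \emph{action}. We give $M\oten R$ the action $\Gamma\ten\id$. The action $\al$ is \emph{amenable} if there is a unital completely positive morphism $E:M\oten R\to R$ with $E\al=\id$.

The formula $T=(\psi\ten\id)\al$ defines a normal faithful operator-valued weight from $R$ to the fixed point algebra $R^\al$ \cite[Proposition 1.3]{Va}. Since $\psi$ is normal,
\begin{equation}\label{e:T}
\rho(T(y))=\sup\{\rho(y\cdot f):f\in A,\ 0\le f\le\psi\},\qquad y\in R^+,\ \rho\in R_*^+.
\end{equation}
The action is \emph{integrable} if the left ideal $\n_T=\{y:T(y^*y)\text{ is bounded}\}$ is weak* dense.

Suppose that $\al$ is integrable. Let $\mu$ be a normal semifinite faithful (n.s.f.) weight on $R^\al$, and let $\theta=\mu\circ T$ have GNS map $\Lambda:\n_\theta\to H_\theta$ and modular conjugation $J$. By \cite[Propositions 2.4 and 2.5]{Va}, there is a unitary $U_\theta\in M\oten\B(H_\theta)$ such that
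\begin{gather}
(\omega_{\xi,\eta}\ten\id)(U_\theta)\Lambda(x)=\Lambda(x\cdot\omega_{\delta^{1/2}\xi,\eta}),\qquad x\in\n_\theta,\ \xi\in\mathcal D(\delta^{1/2}),\ \eta\in H,\label{e:U1}\\
\al(y)=U_\theta(1\ten y)U_\theta^*\quad(y\in R),\qquad U_\theta(\widehat J\ten J)=(\widehat J\ten J)U_\theta^*.\label{e:U2}
\end{gather}
For modular theory and operator-valued weights we refer to \cite{St}.

\section{Normal Approximation of Equivariant Expectations}\label{s:approx}

\begin{thm}\label{t:approx}
Let $\al$ be an action of $\G$ on a von Neumann algebra $Q$, and let $N\subseteq Q$ be a unital invariant von Neumann subalgebra on which $\al$ is integrable. Suppose that there is an equivariant conditional expectation $E:Q\to N$, not necessarily normal. Then there are normal equivariant completely positive contractions $\Phi_i:Q\to N$ with $\Phi_i(x)\to x$ weak* for all $x\in N$.
\end{thm}

The $\sigma$-finite projections $p\in N^\al$ increase to $1$, and the hypotheses pass to the inclusions $pNp\subseteq pQp$. Maps for these corners can be precomposed with $y\mapsto pyp$. We may therefore assume that $N^\al$ has a faithful normal state $\omega$.

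The operator-valued weight $T$ of $Q$ restricts to that of $N$. In particular, $\al$ is integrable on $Q$. Let $\theta=\omega\circ T$ on $N$, with modular data $(H_\theta,\Lambda,J,\nabla)$, and put
\[\mathfrak a=\{x\in N:T(x^*x+xx^*)\text{ is bounded}\}.\]
The space $\Lambda(\mathfrak a)$ is dense in $H_\theta$. Indeed, let $y\in\n_\theta$ and let $e_m$ be the spectral projection of $T(y^*y)$ for $[0,m]$. Then $ye_m\in\n_T$ and $\Lambda(ye_m)\to\Lambda(y)$. Multiplying on the left by an approximate unit of positive contractions in $\n_T\cap N$ gives elements of $\mathfrak a$.

For $\rho\in(Q^\al)_*^+$ put $\theta_\rho=\rho\circ T$. For $x\in\mathfrak a$ define
\begin{align*}
K_\rho(x)&=\inf\{\theta_\rho(b^*b+cc^*):b,c\in Q,\ b+c=x\},\\
K(x)&=\inf\{\theta(b^*b+cc^*):b,c\in N,\ b+c=x\}.
\end{align*}
If $\rho$ extends $\omega$, then $K_\rho\le K$. We will use $E$ to show that equality can be approached. The next lemma supplies the compactness needed for a minimax argument.

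\begin{lem}\label{l:cut}
Let $x=b+c$ in $Q$, let $h=b^*b+cc^*$, and let $r>0$. Then $x=b_1+c_1$, where
\[\norm{b_1}\le r+\norm{x},\qquad b_1^*b_1+c_1c_1^*\le(1+\sqrt2\norm{x}/r)^2\,h.\]
\end{lem}

\begin{proof}
Let $p$ be the spectral projection of $h$ for $[0,r^2]$, and put
\[b_1=pbp+x(1-p),\qquad c_1=pcp+(1-p)xp.\]
Then $b_1+c_1=x$, and $\norm{bp}\le r$ gives the first estimate. For any vector $\xi$,
\[(\norm{b_1\xi}^2+\norm{c_1^*\xi}^2)^{1/2}\le\langle php\,\xi,\xi\rangle^{1/2}+\sqrt2\norm{x}\,\norm{(1-p)\xi}.\]
The second estimate follows because $php\le h$ and $1-p\le h/r^2$.
\end{proof}

\begin{lem}\label{l:minimax}
There is a net of normal states $\rho_i$ on $Q^\al$, each extending $\omega$, such that $K_{\rho_i}(x)\to K(x)$ for all $x\in\mathfrak a$.
\end{lem}

\begin{proof}
Fix a finite set $F\subseteq\mathfrak a$ and $0<\ep<1$. Put
\[S=\{\rho\in(Q^\al)_*^+:\norm{\rho|_{N^\al}-\omega}\le\ep\},\qquad\kappa=\sup_{\rho\in S}\sum_{x\in F}K_\rho(x)<\infty.\]

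\emph{Step 1: one decomposition works for all $\rho\in S$.}
Let $\kappa<\kappa'<\kappa''$. For $b=(b_x)\in Q^F$ put
\[h_b=\sum_{x\in F}\big(b_x^*b_x+(x-b_x)(x-b_x)^*\big),\qquad g_\rho(b)=\theta_\rho(h_b)\in[0,\infty].\]
By Lemma \ref{l:cut} there is $r>0$ such that every $g_\rho$, $\rho\in S$, takes a value at most $\kappa'$ on the weak* compact convex set
\[B=\{b\in Q^F:\norm{b_x}\le r+\norm{x}\text{ for all }x\in F\}.\]
Each $g_\rho$ is convex and weak* lower semicontinuous, because $\theta_\rho$ is a supremum of normal positive functionals. Moreover $g_\rho$ is affine in $\rho$.

We claim that some $b\in B$ satisfies $g_\rho(b)\le\kappa''$ for all $\rho\in S$. Otherwise, by compactness, there are $\rho_1,\dots,\rho_m\in S$ with $\max_kg_{\rho_k}>\kappa''$ on $B$. The convex set
\[\{t\in\mathbb R^m:\text{there is $b\in B$ with $t_k\ge g_{\rho_k}(b)$ for all $k$}\}\]
is non-empty (take $b_x=x$) and disjoint from $(-\infty,\kappa'')^m$. Separation gives a probability vector $(c_k)$ with $\sum c_kg_{\rho_k}(b)\ge\kappa''$ whenever all $g_{\rho_k}(b)$ are finite. Mix $(c_k)$ with a small multiple of the uniform vector. Since the $g_{\rho_k}$ are non-negative, we obtain a strictly positive probability vector $(c_k')$ with $\sum c_k'g_{\rho_k}>\kappa'$ on all of $B$. This is impossible, as $\sum c'_k\rho_k\in S$. The claim follows.

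\emph{Step 2: $\sum_{x\in F}K(x)\le\kappa$.}
Take $b$ as in the claim and let $h=h_b$. Let $\rho_0$ be a normal state on $Q^\al$ extending $\omega$. Then $\rho_0+\ep\sigma\in S$ for every normal state $\sigma$, so $T(h)$ is bounded.

By equivariance, $E(Q^\al)\subseteq N^\al$. The state $\omega\circ E$ on $Q^\al$ is a weak* limit of normal states. Their restrictions to $N^\al$ converge weakly to $\omega$, and after taking convex combinations they converge in norm. So $\omega\circ E$ lies in the weak* closure of $S$, whence $\omega(E(T(h)))\le\kappa''$.

For $0\le f\le\psi$ we have $E(h)\cdot f=E(h\cdot f)\le E(T(h))$. Thus $T(E(h))\le E(T(h))$ by \eqref{e:T}. Apply the Schwarz inequality to the decompositions $x=E(b_x)+E(x-b_x)$ to obtain
\[\sum_{x\in F}K(x)\le\theta(E(h))\le\omega(E(T(h)))\le\kappa''.\]
Now let $\kappa''$ decrease to $\kappa$.

\emph{Step 3: correcting the restriction.}
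Choose $\rho\in S$ with $\sum_FK_\rho\ge\sum_FK-\ep$. Put $\sigma=\omega+(\rho|_{N^\al}-\omega)_+$, which dominates both $\omega$ and $\rho|_{N^\al}$. Sakai's Radon--Nikodym theorem \cite[Theorem 1.24.3]{Sa} gives $a\in N^\al$ with $0\le a\le1$ and $\omega=\sigma(a\,\cdot\,a)$. Then
\[\rho((1-a)^2)\le\sigma(1-a^2)=\sigma(1)-\omega(1)\le\ep.\]
The functional $\rho(a\,\cdot\,a)$ is dominated by $\omega$ on $N^\al$. Adding a normal positive extension of the difference, we get a normal state $\rho'\ge\rho(a\,\cdot\,a)$ on $Q^\al$ that extends $\omega$.

If $x=b+c$ in $Q$, then also
\[x=\big(aba+x(1-a)\big)+\big(aca+(1-a)xa\big).\]
Since $T$ is a $Q^\al$-bimodule map, the triangle inequality gives
\[K_\rho(x)^{1/2}\le K_{\rho'}(x)^{1/2}+\ep^{1/2}\norm{T(x^*x+xx^*)}^{1/2}.\]
Hence $\sum_FK_{\rho'}\to\sum_FK$ as $\ep\to0$. As $K_{\rho'}\le K$ termwise, the states $\rho'$, indexed by $(F,\ep)$, form the required net.
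\end{proof}

\begin{proof}[Proof of Theorem \ref{t:approx}]
Let $\rho$ be a normal state on $Q^\al$ extending $\omega$, with support $e$. Add to $\rho$ a normal semifinite weight with support $1-e$ to obtain an n.s.f. weight $\mu$ on $Q^\al$. Let $\Theta=\mu\circ T$, with modular data $(H',\Lambda',J',\nabla')$. The projection $e$ lies in the centralizer of $\mu$, hence in that of $\Theta$, and $\Theta(e\,\cdot\,e)=\theta_\rho$. The projections $e$ and $e'=J'eJ'$ commute with each other and with $\nabla'$, and $\Lambda'(ye)=e'\Lambda'(y)$ for $y\in\n_\Theta$.

Define isometries $v,w:H_\theta\to H'$ by
\[v\Lambda(x)=\Lambda'(xe)\quad(x\in\n_\theta),\qquad w=J'vJ.\]
For $x\in N$ we have $vx=xv$, and so $wJxJ=J'xJ'w$. Consequently $w^*yw$ commutes with $JNJ=N'$ for every $y\in Q$. Thus
\[\Phi_\rho:Q\to N,\qquad\Phi_\rho(y)=w^*yw,\]
is a normal unital completely positive map.

Since $e$ is invariant, \eqref{e:U1} gives $U_\Theta(1\ten v)=(1\ten v)U_\theta$, and hence $U_\Theta^*(1\ten v)=(1\ten v)U_\theta^*$. By the second identity in \eqref{e:U2}, the same two relations hold for $w$. The first identity in \eqref{e:U2} now shows that $\Phi_\rho$ is equivariant.

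It remains to compare $v$ with $w$. Let $\mathcal G\subseteq H_\theta\oplus H_\theta$ be the graph of $\nabla^{1/2}$. It is the closure of the set of pairs $(\Lambda(c),J\Lambda(c^*))$ with $c\in\n_\theta\cap\n_\theta^*$. Let $\mathcal G'\subseteq H'\oplus H'$ be the closure of the set of pairs
\[(\Lambda'(ce),J'\Lambda'(c^*e)),\qquad c\in Q,\quad\theta_\rho(c^*c+cc^*)<\infty.\]
The isometry $v\oplus w$ maps $\mathcal G$ into $\mathcal G'$. For $x\in\mathfrak a$ and $\xi=\Lambda(x)$,
\[K(x)=\operatorname{dist}((\xi,0),\mathcal G)^2,\qquad K_\rho(x)=\operatorname{dist}((v\xi,0),\mathcal G')^2.\]

Splitting $c$ into its four corners with respect to $e$, we see that $\mathcal G'$ is the orthogonal sum of three spaces:
\[\text{the graph of $\nabla'^{1/2}$ on $ee'H'$},\qquad(1-e)e'H'\oplus0,\qquad0\oplus e(1-e')H'.\]
Put $\gamma(t)=(t(1-t))^{1/2}$, and define the positive contractions
\[d=(1+\nabla)^{-1},\qquad d'=ee'(1+\nabla')^{-1}+(1-e)e'.\]
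The orthogonal projection of $(\xi,0)$ onto $\mathcal G$ is $(d\xi,\gamma(d)\xi)$, and that of $(\eta,0)$ onto $\mathcal G'$ is $(d'\eta,\gamma(d')\eta)$. By Pythagoras' theorem,
\begin{equation}\label{e:pyth}
K(x)-K_\rho(x)=\norm{d'v\xi-vd\xi}^2+\norm{\gamma(d')v\xi-w\gamma(d)\xi}^2.
\end{equation}

Now let $\rho$ run through the net of Lemma \ref{l:minimax}, and index the associated objects by $i$. Both terms on the right of \eqref{e:pyth} tend to $0$ for $\xi\in\Lambda(\mathfrak a)$, hence for all $\xi\in H_\theta$. From the first term and polynomial approximation of $\gamma$, we get $\norm{\gamma(d_i')v_i\xi-v_i\gamma(d)\xi}\to0$. Together with the second term this gives $\norm{(v_i-w_i)\gamma(d)\xi}\to0$. Since $\gamma(d)$ has dense range, $\norm{(v_i-w_i)\xi}\to0$ for all $\xi$. For $x\in N$ we conclude that
\[\Phi_{\rho_i}(x)-x=w_i^*xw_i-v_i^*xv_i\to0\]
in the weak operator topology, and hence weak* by boundedness.
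\end{proof}

\section{Injective Dual Modules}\label{s:structure}

Actions on TROs are usually required to be non-degenerate. We first check that this is automatic.

\begin{lem}\label{l:link}
Let $Y=pRq$ be a $W^*$-TRO with linking algebra $R$. Let $\al:Y\to M\oten Y$ be an injective normal ternary morphism with $(\Gamma\ten\id)\al=(\id\ten\al)\al$. Then $\al$ extends to an action on $R$ fixing $p$ and $q$.
\end{lem}

\begin{proof}
Extend $\al$ to a normal $*$-homomorphism $R\to M\oten R$ with $\al(p)\le1\ten p$ and $\al(q)\le1\ten q$. As $Y$ generates $R$, the extension is co-associative. It is injective because no non-zero central projection annihilates $Y$. We need only show that $e=\al(1)$ equals $1$.

We have
\[W_{12}^*e_{23}W_{12}=(\Gamma\ten\id)(e)=(\id\ten\al)(e)\le e_{23},\]
so $(1-e_{23})W_{12}^*e_{23}=0$. Slicing the first leg gives $(1-e)(\widehat M\ten1)e=0$. Since $\widehat M$ is self-adjoint, $e$ commutes with $\widehat M\ten1$. Thus $(\Gamma\ten\id)(e)=e_{23}$, which forces $e=1\ten e_0$ for some $e_0\in R$. The identity $(\id\ten\al)(e)=e_{23}$ now reads $\al(e_0)=\al(1)$, so $e_0=1$.
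\end{proof}

\begin{thm}\label{t:structure}
A dual $L^1(\G)$-module $X$ is injective if and only if
\[X\cong pRq\oplus_\infty\CB(A_+,Z),\]
where $Z$ is an injective dual operator space, $R$ is an injective von Neumann algebra with an amenable action of $\G$, and $p,q\in R^\al$ are projections. One may take $R$ to be the linking algebra of $pRq$.
\end{thm}

\begin{proof}
For a Hilbert space $K$, consider the injective module
\[\mathfrak B=\CB(A_+,\B(K))=(M\oten\B(K))\oplus_\infty\B(K).\]
It is a von Neumann algebra, and its co-action $\beta(m,b)=((\Gamma\ten\id)m,m)$ is a normal $*$-homomorphism with kernel $0\oplus\B(K)$.

If $Z\subseteq\B(K)$ is injective, then $\CB(A_+,Z)$ is a retract of $\mathfrak B$. Suppose that $R\subseteq\B(K)$ has a conditional expectation $P:\B(K)\to R$, and that $E$ witnesses amenability of the action on $R$. Then $R$ is a retract of $\mathfrak B$ through $x\mapsto(\al(x),x)$ and $(m,b)\mapsto E((\id\ten P)m)$. Hence so is $pRq$. This proves sufficiency. From now on let $X$ be injective.

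\emph{Step 1: the co-action is a ternary morphism.}
Embed $X$ as a submodule of some $\mathfrak B$, and let $P:\mathfrak B\to X$ be a completely contractive module projection. The product $P(xy^*z)$ makes $X$ a $W^*$-TRO. In the same way, $\id\ten P$ induces a TRO structure on $\CB(A,X)$. This structure agrees with that of $M\oten X$, since both have the same matrix norms. The identity
\[\al(P(xy^*z))=(\id\ten P)\big(\beta(x)\beta(y)^*\beta(z)\big)\]
therefore says that $\al:X\to M\oten X$ is a ternary morphism.

\emph{Step 2: splitting off the degenerate part.}
Let $Z=\ker\al$. Since $Z=P(0\oplus\B(K))\subseteq0\oplus\B(K)$, it is an injective operator space. It is also a weak* closed ternary ideal of $X$. Let $z:X\to Z$ be the associated normal ternary projection. The map
\[\pi:X\to\CB(A_+,Z)=(M\oten Z)\oplus_\infty Z,\qquad\pi(x)=((\id\ten z)\al(x),zx),\]
is a normal ternary morphism and a module map.

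We show that $\pi$ is onto. By injectivity of $X$, the morphism $0\oplus Z\ni(0,y)\mapsto y\in X$ extends to a completely contractive morphism $\iota:\CB(A_+,Z)\to X$. Let $\norm{m}\le1$ and $y=z\iota(m,0)$. If $y\ne0$, then $z\iota(m,y/\norm{y})$ has norm $1+\norm{y}>1$, which is impossible. So $z\iota$ is evaluation at $1\in A_+$, and therefore $\pi\iota=\id$.

Let $Y=\ker\pi$, a weak* closed ternary ideal and a submodule. Write $X=Y\oplus_\infty Y'$, with $Y'$ the complementary ideal. As $Y\cap Z=0$, Lemma \ref{l:link} extends $\al|_Y$ to an action on the linking algebra $R$ of $Y=pRq$. Take $u_j,v_k\in Y$ as in Section \ref{ss:tro}. For $x\in Y'$ we have $v_kx^*u_j=0$, so $\al(v_k)\al(x)^*\al(u_j)=0$. Since
\[\sum_k\al(v_k)^*\al(v_k)=1\ten q,\qquad\sum_j\al(u_j)\al(u_j)^*=1\ten p,\]
the component of $\al(x)$ in $M\oten Y$ vanishes. Thus $Y'$ is a submodule, and $\pi$ identifies it with $\CB(A_+,Z)$. In particular $Y$ is a retract of $X$, so $Y$ is injective.

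\emph{Step 3: $R$ is injective.}
Let $R\subseteq\B(L)$. The co-action $y\mapsto W_{12}^*y_{23}W_{12}$ makes $\B(H\ten L)$ a module, and $\al$ embeds $Y$ into it completely isometrically as a submodule. So there is a completely contractive morphism $E_0:\B(H\ten L)\to Y$ with $E_0\al=\id_Y$. Hence $Y$ is an injective operator space, and so is any space of infinite matrices over $Y$. By \eqref{e:uv}, $\id_R$ factors through such a space via the complete contractions $r\mapsto\bv r\bu$ and $y\mapsto\bv^*y\bu^*$. Thus $R$ is injective.

\emph{Step 4: the action on $R$ is amenable.}
Applying $\al$ and $E_0$ entrywise, define
\[E:M\oten R\to R,\qquad E(y)=\bv^*E_0\big(\al(\bv)\,y\,\al(\bu)\big)\bu^*.\]
This is a complete contraction with $E\al=\id_R$, so it is unital and completely positive. If $y\in M\oten Y$, then $\al(v_k)y=y\al(u_j)=0$, and therefore $E(y)=E_0(y)$.

Consider the unital completely positive maps
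\[\Psi_1=\al E,\qquad\Psi_2=(\id\ten E)(\Gamma\ten\id)\]
on $M\oten R$. Both fix $\al(R)$ pointwise, so both are $\al(R)$-bimodule maps. They agree on $M\oten Y$ because $E_0$ is a morphism. For any $y\in M\oten R$, the entries of $\al(\bv)y\al(\bu)$ lie in $M\oten Y$. Hence $\al(\bv)(\Psi_1-\Psi_2)(y)\al(\bu)=0$, and \eqref{e:uv} gives $\Psi_1=\Psi_2$. Thus $E$ is equivariant.
\end{proof}

\section{Semi-discreteness}\label{s:sd}

We now link integrability of modules with integrability of actions.

\begin{lem}\label{l:int}
Let $\al$ be an action on $R$, and let $Y\subseteq R$ be a weak* closed submodule that generates $R$ as a weak* closed $*$-algebra. If $Y$ is an integrable module, then $\al$ is an integrable action.
\end{lem}

\begin{proof}
The summand $0\oplus\C$ of $A_+^*=M\oplus_\infty\C$ is annihilated by $A$, and $\al$ is injective. So every normal morphism $A_+^*\to Y$ factors through a normal morphism $\varphi:M\to Y$.

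Let $f\in A$ with $0\le f\le\psi$, and write $f=\omega_{\xi,\xi}$ with $\xi\in H$. Put $f_j=\omega_{\xi,e_j}$ for an orthonormal basis $(e_j)$ of $H$. For any action,
\[(y^*y)\cdot f=\sum_j(y\cdot f_j)^*(y\cdot f_j).\]
Applying $\varphi$ to the column $(m\cdot f_j)_j$, where $m\in M$, we obtain
\[\norm{(\varphi(m)^*\varphi(m))\cdot f}\le\norm{\varphi}_{cb}^2\norm{(m^*m)\cdot f}\le\norm{\varphi}_{cb}^2\,\psi(m^*m).\]
The last inequality uses right invariance of $\psi$. The same estimate applies to the morphism $m\mapsto\varphi(m^*)^*$.

By \eqref{e:T}, both $\varphi(m)$ and $\varphi(m)^*$ therefore lie in $\n_T$ whenever $\psi(m^*m+mm^*)<\infty$. Such $m$ are weak* dense in $M$. So the weak* closure of the left ideal $\n_T$ contains $Y$ and its adjoint space, and hence equals $R$.
\end{proof}

\begin{prop}\label{p:vn}
An injective von Neumann algebra $R$ with an amenable integrable action of $\G$ is a semi-discrete $L^1(\G)$-module.
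\end{prop}

\begin{proof}
Apply Theorem \ref{t:approx} to $\al(R)\subseteq M\oten R$. This gives normal completely contractive morphisms $\Phi_i:M\oten R\to R$ with $\Phi_i\al\to\id_R$ point-weak*. Choose normal complete contractions $\sigma_j:R\to M_{n_j}$ and $\tau_j:M_{n_j}\to R$ with $\tau_j\sigma_j\to\id_R$ point-weak*. Identify $M_{n_j}(A_+^*)$ with $(M\oten M_{n_j})\oplus_\infty M_{n_j}$ and define
\[r_j(x)=((\id\ten\sigma_j)\al(x),\sigma_j(x)),\qquad s_{i,j}(m,b)=\Phi_i((\id\ten\tau_j)m).\]
These are normal completely contractive morphisms. The bounded net $\id\ten\tau_j\sigma_j$ converges point-weak* to the identity, and $\Phi_i$ is normal. So $s_{i,j}r_j\to\Phi_i\al$ for fixed $i$, and the result follows.
\end{proof}

\begin{proof}[Proof of the equivalence of (1), (2) and (3) in Theorem \ref{t:main}]
$(1)\Rightarrow(2)$ was noted in Section \ref{s:prelim}.

$(2)\Rightarrow(3)$: Decompose $X$ as in Theorem \ref{t:structure}, with $R$ the linking algebra of $pRq$. The normal retract $pRq$ of $X$ is integrable, so the action on $R$ is integrable by Lemma \ref{l:int}.

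$(3)\Rightarrow(1)$: The module $pRq$ is a normal retract of $R$, which is semi-discrete by Proposition \ref{p:vn}. Approximations $Z\to M_n\to Z$ of $\id_Z$ induce approximations of the identity of $\CB(A_+,Z)$ through $\CB(A_+,M_n)=M_n(A_+^*)$. So both summands are semi-discrete.
\end{proof}

\begin{cor}\label{c:main}
Let $\G$ be a locally compact quantum group.
\begin{enumerate}
\item If $\G$ is compact, a dual $L^1(\G)$-module is semi-discrete if and only if it is injective.
\item A von Neumann algebra $N$ with an action of $\G$ is a semi-discrete module if and only if $N$ is an injective von Neumann algebra and the action is amenable and integrable.
\item The crossed product $\G\ltimes N$, with the dual action, is a semi-discrete module if and only if $N$ is an injective von Neumann algebra and the action on $N$ is amenable.
\item A closed left ideal of $L^1(\G)$ is flat if and only if its dual is semi-discrete.
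\end{enumerate}
\end{cor}

\begin{proof}
(1) The weight $\psi$ is finite, so every action is integrable. Compare Theorem \ref{t:structure} with Theorem \ref{t:main}(3).

For (2) and (3) we use the following results of De Ro \cite{DR}. A von Neumann algebra $N$ with an action is an injective module if and only if it is an injective von Neumann algebra and the action is amenable. This holds if and only if $\G\ltimes N$ is an injective module for the dual action. Now (2) follows from Lemma \ref{l:int} and Proposition \ref{p:vn}. Part (3) follows from (2), because dual actions are integrable \cite[Proposition 2.5]{Va}.

(4) A left ideal is torsionless.
\end{proof}

\section{The Local Lifting Property}\label{s:llp}

In this section and the next, $A$ is any completely contractive Banach algebra. A left module $D$ is \emph{topologically finitely presented} \cite{C2} if there is a complete quotient morphism $A_+\pten F\to D$ whose kernel is the closed range of a morphism $A_+\pten F'\to A_+\pten F$, with $F$ and $F'$ finite dimensional. A left module $V$ has the \emph{$1$-local lifting property} ($1$-LLP) if every morphism $\varphi$ from such a $D$ into $V$ lifts through every complete quotient morphism $q:Y\to V$, with norm arbitrarily close to $\norm{\varphi}_{cb}$.

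\begin{prop}\label{p:llp}
If $V^*$ is semi-discrete, then $V$ has the $1$-LLP.
\end{prop}

\begin{proof}
Taking pre-adjoints, $\id_V$ is a point-weak limit of composites $tu$ of completely contractive morphisms $u:V\to A_+\pten T_n$ and $t:A_+\pten T_n\to V$, where $T_n=M_n^*$. These composites form a convex set, since $T_n\oplus_1T_m$ is a retract of $T_{n+m}$. So we may assume point-norm convergence.

Let $\varphi:D\to V$ and $q:Y\to V$ be as above, and let $0<\ep<1$. The norm of a morphism on $D$ equals the $cb$-norm of the induced map on the finite-dimensional space $F$. So we can choose $t$ and $u$ with $\norm{\varphi-tu\varphi}_{cb}\le\ep\norm{\varphi}_{cb}$. As $A_+\pten T_n$ is $1$-projective \cite[Section 2.2]{C2}, $t$ lifts to a morphism $\tilde t$ into $Y$ with $\norm{\tilde t}_{cb}\le1+\ep$. Put $\varphi_1=\tilde tu\varphi$, repeat the construction with $\varphi-q\varphi_1$, and continue. The series $\sum\varphi_k$ converges to a lifting of $\varphi$ of norm at most $\frac{1+\ep}{1-\ep}\norm{\varphi}_{cb}$.
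\end{proof}

Proposition \ref{p:llp} gives $(1)\Rightarrow(4)$ in Theorem \ref{t:main}. The $1$-LLP implies flatness \cite[Proposition 4.2]{C2}, which gives $(4)\Rightarrow(2)$. This completes the proof of Theorem \ref{t:main}.

In particular, flatness and the $1$-LLP agree for torsionless $L^1(\G)$-modules. In \cite[Theorem 4.6]{C2} this equivalence is asserted for all modules. The next example shows that an additional hypothesis is needed.

\begin{example}\label{ex:trivial}
Let $A=\ell^1(\Z)$, and let $\C$ be the module given by the augmentation character $\chi$. An invariant mean exhibits $\C$ as a retract of $A^*=\ell^\infty(\Z)$. As $A$ is unital, $A^*$ is a retract of $A_+^*$. So $\C$ is injective and flat.

The kernel of $\chi:A_+\to\C$ is the closure of $A_+(1-\delta_1)$, because the annihilator of this ideal is $\C\chi$. Thus $\C$ is topologically finitely presented. However, the image of a morphism $\C\to A_+$ consists of translation invariant elements of $\ell^1(\Z)$, and so it is zero. Hence $\id_\C$ does not lift through $\chi$, and $\C$ fails the LLP. It is also not integrable, so integrability cannot be omitted from Theorem \ref{t:main}(2).
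\end{example}

The difficulty in \cite{C2} lies in Proposition 4.3 there, whose proof dualizes an exact sequence in which the last map need not have closed range. We have used neither that proposition nor its consequences.

\section{Sharpness}\label{s:ex}

Our first example shows that Theorem \ref{t:main} has no isomorphic version valid for all constants.

\begin{example}\label{ex:two}
\emph{There is a $2$-injective integrable dual $\ell^1(\Z)$-module that is not $\lambda$-semi-discrete for any $\lambda$.}

Keep the notation of Example \ref{ex:trivial}, and let $\mathfrak m$ be an invariant mean. The module $L=\ell^1(\Z)\oplus_1\C$ has injective dual $\ell^\infty(\Z)\oplus_\infty\C$. For $n\ge1$, consider the submodule
\[V_n=\{v_x:x\in\ell^1(\Z)\}\subseteq L,\qquad v_x=(x/n,\chi(x)).\]
Its annihilator is spanned by $(n1,-1)$. The morphism
\[(m,t)\mapsto(m-\mathfrak m(m)1,\ t+\mathfrak m(m)/n)\]
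is a projection on $L^*$ with kernel $V_n^\perp$ and $cb$-norm at most $2$. So $V_n^*=L^*/V_n^\perp$ is $2$-injective. Projection onto the first coordinate is injective on $V_n$, so $V_n$ is torsionless. It follows that $X=\prod_nV_n^*$ is $2$-injective and integrable.

Let $u:V_n\to A_+\pten T_k$ be a morphism and put $y=u(v_{\delta_0})$. Then $y=\delta_0\cdot y\in\ell^1(\Z,T_k)$, and therefore
\[2\norm{y}=\lim_{l\to\infty}\norm{y-\delta_l\cdot y}\le\norm{u}\sup_l\norm{v_{\delta_0}-v_{\delta_l}}=2\norm{u}/n.\]
Since $\norm{v_{\delta_0}}>1$, the module $V_n^*$ is not $n$-semi-discrete. Each $V_n^*$ is a normal retract of $X$, so $X$ is not $\lambda$-semi-discrete for any $\lambda$.
\end{example}

The second example shows that the theorem does not extend to Hopf--von Neumann algebras, even commutative ones.

\begin{example}\label{ex:semigroup}
\emph{There is a commutative semigroup $S$ and an injective integrable dual $\ell^1(S)$-module that is not semi-discrete.}

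In $\Z^2$, let
\[I=\{(m,n):n\ge1\},\qquad S=I\cup\{(m,0):m\ge0\},\qquad\Omega=\{(m,n):n\ge0\}.\]
Put $A=\ell^1(S)$, and let $A$ act on $V=\ell^1(\Omega)$ by convolution. The sets $S_k=S-(k,0)$ increase to $\Omega$. Each $\ell^1(S_k)$ is a submodule isometric to the unital algebra $A$, so $\ell^\infty(S_k)$ is injective. Restriction and a pointwise ultralimit exhibit $V^*$ as a retract of $\prod_k\ell^\infty(S_k)$. Hence $V^*$ is injective. Convolution with $\delta_{(0,1)}$ embeds $V$ into $A$, so $V^*$ is integrable.

Let $u:V\to A_+$ be a morphism. For all $k\ge1$ we have $u(\delta_{(0,0)})=\delta_{(k,0)}u(\delta_{(-k,0)})$. So $u(\delta_{(0,0)})$ is supported in $\bigcap_k(S+(k,0))=I$. Consequently, every composite $V\to A_+\pten T_n\to V$ maps $\delta_{(0,0)}$ into the closed subspace $\ell^1(I)$, which does not contain $\delta_{(0,0)}$. Thus $\id_V$ is not a point-weak limit of such composites, even without a bound on their norms.
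\end{example}

\section{Outlook}

Two questions are not settled here. First, Theorem \ref{t:main} and Example \ref{ex:two} leave a gap in the constants. We have not determined whether a $\lambda$-injective integrable module with $1<\lambda<2$ must be semi-discrete with some constant.

Second, \cite[Theorem 1.1]{C2} also contains nuclearity statements for the modules $\mathrm{LUC}(\G)$ and $\mathrm{RUC}(\G)$. Our methods use weak* topologies throughout, and they do not give a description of all nuclear $L^1(\G)$-modules.

\begin{thebibliography}{99}

\bibitem{AC} L. Accardi and C. Cecchini, \emph{Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. 45 (1982).

\bibitem{BMO} J. Bannon, A. Marrakchi and N. Ozawa, \emph{Full factors and co-amenable inclusions}, Comm. Math. Phys. 378 (2020).

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator Algebras and Their Modules}, Oxford University Press, 2004.

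\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{C2} J. Crann, \emph{Finite presentation, the local lifting property, and local approximation properties of operator modules}, arXiv:2008.09102.

\bibitem{CDK} J. Crann, J. De Ro and J. Krajczok, \emph{Actions of quantum groups on dual operator spaces and their crossed products}, arXiv:2609.02822.

\bibitem{DD} K. De Commer and J. De Ro, \emph{Amenable actions of compact and discrete quantum groups on von Neumann algebras}, arXiv:2408.05571.

\bibitem{DR} J. De Ro, \emph{Equivariant injectivity of crossed products}, arXiv:2312.10738.

\bibitem{EOR} E. G. Effros, N. Ozawa and Z.-J. Ruan, \emph{On injectivity and nuclearity for operator spaces}, Duke Math. J. 110 (2001).

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. 92 (2003).

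\bibitem{Pe} D. Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Comm. Math. Phys. 105 (1986).

\bibitem{Pi} G. Pisier, \emph{Projections from a von Neumann algebra onto a subalgebra}, Bull. Soc. Math. France 123 (1995).

\bibitem{Sa} S. Sakai, \emph{$C^*$-Algebras and $W^*$-Algebras}, Springer, 1971.

\bibitem{SS1} P. Salmi and A. Skalski, \emph{Inclusions of ternary rings of operators and conditional expectations}, arXiv:1209.4575.

\bibitem{SS2} P. Salmi and A. Skalski, \emph{Actions of locally compact (quantum) groups on ternary rings of operators, their crossed products and generalized Poisson boundaries}, arXiv:1512.05654.

\bibitem{St} \c{S}. Str\u{a}til\u{a}, \emph{Modular Theory in Operator Algebras}, Abacus Press, 1981.

\bibitem{To} R. Tomatsu, \emph{Amenable discrete quantum groups}, J. Math. Soc. Japan 58 (2006).

\bibitem{Va} S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. 180 (2001); arXiv:math/0005262.

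\end{thebibliography}

\end{document}
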